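# Convex equipartitions of point sets with arbitrarily many colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blagojević, Rote, Steinmeyer and Ziegler proved that a $d$-colored point set in general position in $\mathbb R^d$ can be divided into $n$ parts with disjoint convex hulls so that the set and all color classes are divided as evenly as possible. We replace the bound on the number of colors by the weaker condition $\sum_i\min(|X_i|,n)\le dn$ on the color classes $X_i$. We do this in every dimension when $n$ is prime, and for every $n$ when $d\le5$. In the same range we prove the conjectures of Kano–Suzuki and of Holmsen–Kynčl–Valculescu, for any number of colors and any part size. In each higher dimension we reduce these conjectures to finitely many values of $n$.

## 1. Introduction

A finite set $X\subset\mathbb R^d$ is in *general position* if any $d+1$ or fewer of its points are affinely independent. A partition $P_1,\dots,P_n$ of $X$, with empty parts allowed, is *separated* if the convex hulls of the parts are pairwise disjoint. It *equipartitions* $S\subseteq X$ if
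$$\lfloor |S|/n\rfloor\le |P_j\cap S|\le\lceil |S|/n\rceil\qquad\text{for all }j.$$
A subset of a colored set is *$d$-colorful* if it meets at least $d$ color classes.

**Conjecture** (Holmsen, Kynčl, Valculescu [7]). *Let $X$ be a colored set of $kn$ points in general position in $\mathbb R^d$. If $X$ has a partition into $n$ $d$-colorful sets of size $k$, then it has a separated partition of this kind.*

The case $k=d$ is an earlier conjecture of Kano and Suzuki (see [8]).

### Previous results

Let $m$ be the number of colors. The conjecture is known in the following cases, and in those that reduce to them by merging colors.

* $k=m=d$: Akiyama and Alon [2].
* $d=2$: Holmsen, Kynčl and Valculescu [7], after [1, 9] for $k=2$.
* $k=d$ and $m=d+1$: Kano and Kynčl [8].
* $m=d$: Blagojević, Rote, Steinmeyer and Ziegler [5], after [7] for $k=d+1$.

The main theorem of [5] says more: every $d$-colored set in general position in $\mathbb R^d$ has a separated $n$-partition that equipartitions the set and every color class. Continuous analogues with many measures, in which each region receives a positive amount of many of them, were proved in [4]. To our knowledge, the conjecture has remained open in every dimension $d\ge3$, even for triangles and five colors in $\mathbb R^3$.

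### New results

**Theorem 1.** *Let $X\subset\mathbb R^d$ be in general position, with any number of color classes $X_i$, and put $w=\sum_i\min(|X_i|,n)$. Suppose that $n$ is prime, or $d\le5$, or $n\le5$.*

**(A)** *If $w\le dn$, then $X$ has a separated $n$-partition that equipartitions $X$ and every color class.*

**(B)** *If $w\ge dn$ and $|X|=kn$, then $X$ has a separated partition into $n$ $d$-colorful sets of size $k$.*

The class $X_i$ meets at most $\min(|X_i|,n)$ parts of any $n$-partition, so the hypothesis of the conjecture implies $w\ge dn$. Hence **the conjecture holds for all $d\le5$, and in every dimension for prime $n$.**

Every $d$-coloring satisfies the hypothesis of (A). For $n\ge2$, the bound $dn$ in (A) cannot be replaced by $dn+2$. To see this, place $d$ classes of $n$ points near $d$ vertices of a $d$-simplex, one class per vertex, and a class of two points near the last vertex. If all classes are equipartitioned, then two of the convex hulls contain the barycenter.

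The next theorem extends the main theorem of [5] for *all* $n$ and $d$. Let $d=t+e$ with $t,e\ge0$, and let
$$X=X_1\sqcup\dots\sqcup X_t\sqcup Y\subset\mathbb R^d$$
be in general position. The sets $X_l$ are arbitrary, and $Y$ is divided into any number of classes $Y_i$. Consider two assertions about all such sets.

* $\mathbf A(t,e,n)$: If $|Y_i|\le n$ for all $i$ and $|Y|\le en$, then some separated $n$-partition of $X$ equipartitions $X$, $Y$, all $X_l$ and all $Y_i$.
* $\mathbf B(t,e,n)$, for $e\ge1$: If $\sum_i\min(|Y_i|,n)\ge en$, then some separated $n$-partition of $X$ equipartitions $X$, $Y$ and all $X_l$, and each of its parts meets at least $e$ classes $Y_i$.

The main theorem of [5] is $\mathbf A(d,0,n)$.

**Theorem 2.**

1. *Both assertions hold when $n$ is prime.*
2. *Both assertions hold for all $t$ and $n$ when $e\le4$.*
3. *Fix $t$ and $e$. If one of the assertions fails, then the least $n$ for which it fails divides $\operatorname{lcm}(1,\dots,e)$ and is not a prime power. The same is true of the conjecture in $\mathbb R^d$, with $e=d$.*

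We do not settle the conjecture for $d\ge6$ and composite $n\ge6$. One case that we leave open has $d=n=6$ and $k\ge7$, with six classes of five points and one large class.

### Method

We use partitions defined by maxima of affine functions, as in [10, 13], and round by network flows, as in [5]. Kano and Kynčl [8] treat $d+1$ colors by letting the color distribution move along a segment that ends where one color vanishes on one side. Our main new step replaces this segment by a cone over a simplicial complex. The complex records which colors are *absent* from which parts. It contains a join of chessboard complexes, so the degree computation behind the optimal colored Tverberg theorem [3, 14] applies.

## 2. Weight systems

A *fractional $n$-partition* of a finite set $X\subset\mathbb R^d$ is a family of numbers $a_{xj}\ge0$, for $x\in X$ and $j\in[n]$, with $\sum_ja_{xj}=1$ for every $x$. For $\mu:X\to\mathbb R$ and $S\subseteq X$ write
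$$\mu(X)=\sum_x\mu(x),\qquad a_j(\mu)=\sum_x\mu(x)a_{xj},\qquad a_j(S)=a_j(\mathbf 1_S).$$
We say that $a$ is *supported* by affine functions $f_1,\dots,f_n$ on $\mathbb R^d$ if $a_{xj}>0$ implies $f_j(x)=\max_lf_l(x)$.

A *system* of order $n$ and rank $e$, where $0\le e\le d$, consists of

* arbitrary functions $\nu_1,\dots,\nu_{d-e}:X\to\mathbb R$, and
* nonnegative functions $\mu_1,\dots,\mu_m$ on $X$ whose totals $s_i=\mu_i(X)$ are integers with $1\le s_i\le n$ and $\sum_is_i=en$.

We write $h=m-e$, so $h\ge0$. A *solution* is a fractional $n$-partition $a$, together with supporting affine functions, such that for all $i,j,l$,
$$a_j(\nu_l)=\frac{\nu_l(X)}n,\qquad a_j(\mu_i)\le1,\qquad\sum_{i=1}^ma_j(\mu_i)=e.\tag{1}$$
A solution is *strict* if its affine functions are pairwise distinct. The system *splits* if it has a solution whose affine functions are not all equal.

**Proposition 3.** *Every system of prime order has a strict solution.*

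**Proposition 4.** *Let $q\ge2$ be a prime power dividing $n$, and put $N_q=\sum_i\lfloor q(n-s_i)/n\rfloor$. The system splits in each of the following cases.*

**(S1)** *$h=0$, or $q>e$, or $q=n$.*

**(S2)** *$h\ge1$ and*
$$N_q\ge(h-1)(q-1)+1,\tag{2}$$
*and in addition $q$ is prime, or $h=1$, or $(q,h)=(4,2)$.*

## 3. Proofs of Propositions 3 and 4

### 3.1. Topological tools

Let $q$ be a power of a prime $p$. Let $G$ be the elementary abelian group of order $q$, acting freely and transitively on $[q]$. Put
$$W=\Big\{v\in\mathbb R^q:\sum_jv_j=0\Big\}.$$
Only the zero vector of $W$ is fixed by all of $G$. We write $S(\cdot)$ for the unit sphere and $*$ for the join. All maps are continuous.

The *chessboard complex* $\Delta$ has vertex set $[q-1]\times[q]$, and its faces are the graphs of partial injections from $[q-1]$ to $[q]$. It is an orientable pseudomanifold of dimension $q-2$, and $G$ acts on the second coordinate. We use two published results.

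**Fact I** ([6, Theorem 6.4]; see also [11, Theorem 1.1]). *Let $K$ and $L$ be finite $G$-complexes, neither having a point fixed by all of $G$. If $\widetilde H^i(K;\mathbb F_p)=0$ for all $i\le N$ and $\dim L\le N$, then there is no equivariant map $K\to L$.*

**Fact II** ([14, Section 3], building on [3]). *If $q$ is prime, then every equivariant map $\Delta^{*N}\to S(W^N)$ has nonzero degree.*

**Lemma 5.** *Let $q$ be prime, $N\ge2$, $b\ge0$, and $M=S(W^N)*\Delta^{*b}$.*

(a) *The image of every equivariant map $M\to W^{N+b}$ meets every closed ray from the origin.*

(b) *Every equivariant map $M*[q]\to W^{N+b}$ has a zero.*

*Proof.* Projection to the second coordinate maps $\Delta$ equivariantly to the boundary of the simplex on $[q]$, which is equivariantly homeomorphic to $S(W)$. Taking joins gives an equivariant map $\Delta^{*(N+b)}\to M$. By Fact II, every equivariant map $M\to S(W^{N+b})$ is therefore surjective and not null-homotopic. Surjectivity gives (a), since a map with no zero can be normalized. Part (b) follows because $M*[q]$ contains a cone over $M$. ∎

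### 3.2. The configuration space

Fix a system of order $n$ and a prime power $q\ge2$ dividing $n$. Let $V\cong W^{d+1}$ be the space of $q$-tuples $f=(f_1,\dots,f_q)$ of affine functions with sum zero. If $f\in S(V)$, then the $f_j$ are not all equal.

For $\tau>0$, define a fractional $q$-partition depending continuously and equivariantly on $f$ by
$$a_{xj}=\frac{\exp(\tau f_j(x))}{\sum_l\exp(\tau f_l(x))}.$$
Using it, put
$$u(f)=\Big(a_j(\nu_l)-\frac{\nu_l(X)}q\Big)_{l,j}\in W^{d-e},\qquad y_{ij}(f)=\frac qn\,a_j(\mu_i).$$
The matrix $y(f)$ is nonnegative, and its row sums are $\sigma_i=qs_i/n\in(0,q]$.

Let $Q$ be the convex set of real $m\times q$ matrices with row sums $\sigma_i$, column sums $e$, and all entries at most $1$. Negative entries are allowed. The matrix $c$ with entries $c_{ij}=\sigma_i/q>0$ belongs to $Q$. Call $f\in S(V)$ *$\tau$-good* if $u(f)=0$ and $y(f)\in Q$.

**Lemma 6.** *Suppose that a closed set $F\subseteq S(V)$ contains a $\tau$-good point for every $\tau>0$. Then the system has a solution whose affine functions are the entries of some $f\in F$, each repeated $n/q$ times.*

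*Proof.* Choose a sequence $\tau\to\infty$ along which the good points converge to some $f\in F$ and their fractional partitions converge to some $a$. If $f_j(x)<\max_lf_l(x)$, then $a_{xj}=0$, so $f$ supports $a$. Divide each of the $q$ fractional parts into $n/q$ equal copies. The conditions $u=0$ and $y\in Q$ pass to the limit and become (1). ∎

From now on $\tau$ is fixed but arbitrary.

### 3.3. The complex of absent colors

For each $i$, take $\lfloor q-\sigma_i\rfloor$ distinguishable *tokens* of color $i$. There are $N_q$ tokens in all. Let $D$ be the simplicial complex whose vertices are the pairs (token, column), with columns indexed by $[q]$. Its faces are the sets that use each token at most once and each column at most $h$ times. The group $G$ permutes the columns. If $h=0$, then $D$ is empty.

**Lemma 7.** *There is an equivariant map $\eta:D\to Q$ such that every matrix $\eta(\xi)$ has a nonpositive entry.*

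*Proof.* For a nonempty face $T$, let $T_{ij}$ be the number of tokens of color $i$ that $T$ places in column $j$. Put
$$\alpha_i=q-\sigma_i-\sum_jT_{ij}\ge0,\qquad\beta_j=h-\sum_iT_{ij}\ge0.$$
Both $\sum_i\alpha_i$ and $\sum_j\beta_j$ equal $\gamma:=hq-|T|$. Define
$$y^T_{ij}=1-T_{ij}-\frac{\alpha_i\beta_j}\gamma,$$
omitting the last term if $\gamma=0$. This matrix has row sums $\sigma_i$ and column sums $m-h=e$, and it lies in $Q$. Moreover, $y^T_{ij}\le0$ whenever $T_{ij}\ge1$.

Send the barycenter of $T$ to $y^T$, and extend linearly over the barycentric subdivision. This map is equivariant. On the simplex given by a chain $T_0\subset\dots\subset T_s$, every entry occupied by a token of $T_0$ is nonpositive. ∎

Write the points of $S(V)*D$ as $(1-\theta)f\oplus\theta\xi$. Define an equivariant map
$$\Phi:S(V)*D\longrightarrow W^{d-e}\oplus W^m=W^{d+h}$$
by
$$\Phi\big((1-\theta)f\oplus\theta\xi\big)=\Big((1-\theta)u(f),\ (1-\theta)(y(f)-c)-\theta(\eta(\xi)-c)\Big).$$

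**Lemma 8.** *At a zero of $\Phi$ we have $\theta<1$, and $f$ is $\tau$-good.*

*Proof.* We have $\eta(\xi)\ne c$, so $\theta<1$ and $u(f)=0$. If $\theta=0$, then $y(f)=c\in Q$. Otherwise
$$y(f)=(1-\kappa)c+\kappa\,\eta(\xi),\qquad\kappa=\frac{\theta}{1-\theta}>0.$$
If $\kappa>1$, a nonpositive entry of $\eta(\xi)$ gives a negative entry of $y(f)$, which is impossible. Hence $\kappa\le1$, and $y(f)\in Q$ by convexity. ∎

### 3.4. Proof of Proposition 3

Let $q=n$ be prime. We first construct a map that detects coincidences among the $f_j$.

Let $\Pi$ be the set of partitions of $[q]$ with at least $2$ and at most $q-1$ blocks. An invariant partition has blocks of equal size, so $G$ acts freely on $\Pi$.

Fix a norm on affine functions. For $\delta\ge0$, let $\pi(f,\delta)$ be the partition of $[q]$ into the components of the graph whose edges are the pairs $jl$ with $\|f_j-f_l\|\le\delta$. For $\pi\in\Pi$, let $\lambda_\pi(f)$ be the length of the bounded set $\{\delta\ge0:\pi(f,\delta)=\pi\}$.

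Each $\lambda_\pi$ is continuous. Indeed, changing all distances by at most $\varepsilon$ changes the graph only for $\delta$ in a set of length at most $\binom q2\varepsilon$. For fixed $f$, the partitions with $\lambda_\pi(f)>0$ form a chain under refinement. Consider the closed set
$$F=\{f\in S(V):\lambda_\pi(f)=0\text{ for all }\pi\in\Pi\}.$$
If two entries of $f\in S(V)$ coincide, then $\pi(f,0)\in\Pi$, and $\pi(f,\delta)=\pi(f,0)$ for small $\delta$. Thus every $f\in F$ has pairwise distinct entries.

Fix $0\ne v\in W$. Choose vectors $v_\pi\in W$ with $v_{g\pi}=gv_\pi$ such that, for every chain in $\Pi$, the vectors of the chain together with $v$ are linearly independent. A generic choice on orbit representatives has this property, because a chain has at most $q-2$ members, they lie in different orbits, and $\dim W=q-1$. The map
$$\psi(f)=\sum_{\pi\in\Pi}\lambda_\pi(f)v_\pi$$
is equivariant, and $\psi(f)\in\mathbb Rv$ implies $f\in F$. (For $q=2$ we have $\Pi=\emptyset$ and $\psi=0$.)

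Since $q=n$ and the $s_i$ are integers, there are exactly $\sum_i(n-s_i)=hn$ tokens. Choose $h$ disjoint groups of $n-1$ tokens. The placements that are injective on each group form an invariant subcomplex $\Delta^{*h}\subseteq D$. Apply Lemma 5(a) to
$$\big(\Phi,\ (1-\theta)\psi(f)\big):\ S(V)*\Delta^{*h}\longrightarrow W^{d+h}\oplus W$$
and the ray spanned by $(0,v)$. By Lemma 8, we obtain a $\tau$-good point $f$ with $\psi(f)\in\mathbb Rv$, so $f\in F$. Lemma 6 now gives a strict solution. ∎

### 3.5. Proof of Proposition 4

By Lemma 6 with $F=S(V)$, it suffices to find a $\tau$-good point.

**Case (S1).** If $h=0$, then $\Phi:S(W^{d+1})\to W^d$ has a zero by Fact I, and Lemma 8 applies.

Suppose $h\ge1$, so that $e\ge1$. Let $L$ be the complex of subsets of $[m]\times[q]$ with fewer than $e$ elements in each column and fewer than $\sigma_i$ elements in row $i$. A nonempty invariant face would contain a whole row. Since $\sigma_i\le q$, the complex $L$ has no fixed point.

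Every face of $L$ has fewer than $e(q-1)$ elements. If $q>e$, this follows from the column bound $(e-1)q$. If $q=n$, it follows from the row bound $\sum_i(s_i-1)=en-m$.

Let $C_j=\sum_iy_{ij}(f)$ and
$$z_{ij}=\max\{0,\ y_{ij}(f)-\max(1,C_j/e)\}.$$
If $z_{ij}>0$, then $y_{ij}(f)$ exceeds both $1$ and $C_j/e$. So the support of $z$ is a face of $L$. If $u(f)$, $(C_j-e)_j\in W$ and $z$ all vanish, then $f$ is $\tau$-good. If this never happens, normalizing these data gives an equivariant map
$$S(V)\longrightarrow S(W^{d-e+1})*L.$$
The target has no fixed point and has dimension at most $(d+1)(q-1)-2=\dim S(V)-1$. This contradicts Fact I.

**Case (S2).** By Lemma 8 it suffices to find a zero of $\Phi$.

If $q$ is prime, (2) provides $h-1$ groups of $q-1$ tokens and one further token. Thus $\Delta^{*(h-1)}*[q]\subseteq D$, and Lemma 5(b) applies.

If $h=1$, there is a token, so $[q]\subseteq D$. The reduced cohomology of $S(V)*[q]$ vanishes through degree $\dim S(W^{d+1})$, and Fact I applies.

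Finally let $(q,h)=(4,2)$. Choose four tokens, and let $D'\subseteq D$ be the subcomplex using only them. We claim that $\widetilde H_i(D';\mathbb F_2)=0$ for $i\le2$. Then $S(V)*D'$ is mod $2$ acyclic through degree $3(d+1)+2=\dim S(W^{d+2})$, and Fact I applies again.

To prove the claim, regard $D'$ as a subcomplex of the $2$-connected complex $E=[4]^{*4}$, and work over $\mathbb F_2$. The relative chain complex of $(E,D')$ is a direct sum over the columns $j$. The summand for $j$ has the following generators:

* four triangles, with three tokens in column $j$;
* twelve tetrahedra with exactly three tokens in column $j$, each having the corresponding triangle as relative boundary;
* the tetrahedron $(j,j,j,j)$.

So $H_i(E,D')=0$ for $i\le2$. By the long exact sequence, it remains to show that $H_3(E)\to H_3(E,D')$ is onto.

Write $[4]=\{j,j_1,j_2,j_3\}$. The octahedral sphere
$$\{j,j_1\}*\{j,j_2\}*\{j,j_3\}*\{j_1,j_2\}$$
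maps to $(j,j,j,j_1)+(j,j,j,j_2)$. Under permutations of the tokens and of $j_1,j_2,j_3$, these sums span all relative cycles of the summand that omit $(j,j,j,j)$. The sphere
$$\{j,j_1\}*\{j,j_1\}*\{j,j_2\}*\{j,j_3\}$$
maps to a relative cycle of the same summand that contains $(j,j,j,j)$. This proves surjectivity. ∎

## 4. Systems of rank at most five

Call a system *irreducible* if $s_i+s_j>n$ for all $i\ne j$.

**Proposition 9.** *A system of order $n\ge2$ splits if $e\le4$. It also splits if it is irreducible with $e=5$ and $m\ge7$.*

*Proof.* If $s_i+s_j\le n$, we may replace $\mu_i$ and $\mu_j$ by their sum, since a solution of the new system solves the old one. So assume that the system is irreducible, with $s_1\le\dots\le s_m$.

By (S1), we may assume that $h\ge1$ and that $n$ is a divisor of $\operatorname{lcm}(1,\dots,e)$ which is not a prime power. This leaves:

* $n=6$, with $e\in\{3,4,5\}$;
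* $n=12$, with $e\in\{4,5\}$;
* $n\in\{10,15,20,30,60\}$, with $e=5$.

We verify (S2) in each case. The numbers $q(n-s_i)/n$ sum to $hq$, and their fractional parts are at most $1-q/n$. Hence $N_q\ge hq-m+mq/n$. Since $N_q$ is an integer, (2) holds whenever
$$mq/n>e+1-q.\tag{3}$$
Recall that $m\ge e+1$, and that $m\ge7$ if $e=5$. Inequality (3) holds

* for $n=6$, with $q=3$;
* for $n\in\{10,15,20,30\}$, with $q=5$;
* for $n=12$ and $h\le2$, with $q=4$.

Two cases remain.

**The case $n=12$, $h\ge3$.** We have $s_1+s_2\ge13$ and $s_i\ge7$ for $i\ge2$. Thus $12e\ge7m-1$, which forces $h=3$. If $s_5\ge9$, then
$$12e\ge13+14+9(m-4)=9e+18,$$
which is false for $e\le5$. So at least five of the $s_i$ are at most $8$. This gives $N_3\ge5$, which is (2) for $q=3$.

**The case $n=60$, $e=5$.** Write $s_i=12b_i+\varepsilon_i$ with integers $0\le b_i\le4$ and $1\le\varepsilon_i\le12$. Then $N_5=4m-\sum_i b_i$, so (2) holds for $q=5$ if $\sum_i b_i\le23$. Since $\sum_i s_i=300$, the only other possibility is
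$$\sum_i b_i=24,\qquad\sum_i\varepsilon_i=12.$$
As $m\ge7$, every $\varepsilon_i$ is at most $6$. Irreducibility gives $b_1+b_2\ge5$, so $b_i\ge3$ for $i\ge2$. Hence $24\ge3m-1$ and $m\le8$. Also $b_1\ge2$, since otherwise $\sum_i b_i\ge5+4(m-2)\ge25$.

If $m=7$, then $h=2$. We have $60-s_i\ge54-12b_i\ge15(4-b_i)$, so $N_4\ge28-24=4$. Thus (S2) holds with $q=4$.

If $m=8$, then $h=3$. At most one $b_i$ equals $4$, and at most one $\varepsilon_i$ is $5$ or more. So at least six of the $s_i$ are at most $40$. Thus $N_3\ge6$, and (S2) holds with $q=3$. ∎

## 5. From weights to points

An *instance* of type A or B is a set $X$ satisfying the hypothesis of $\mathbf A(t,e,n)$ or $\mathbf B(t,e,n)$. It is *solvable* if the corresponding conclusion holds.

**Proposition 10.** *To every instance one can associate a system of order $n$ and rank $e'\le e$ with the following properties.*

(a) *If the system has a strict solution, then the instance is solvable.*

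(b) *If the system splits and the instance is not solvable, then some subset $X'\subseteq X$ is an unsolvable instance of the same type with parameters $(t,e,n')$, where $1\le n'<n$. If $|X|=kn$ for an integer $k$, then $|X'|=kn'$.*

We need one lemma. Say that a fractional $n$-partition $a$ is *fair* on $S$ if $\lfloor|S|/n\rfloor\le a_j(S)\le\lceil|S|/n\rceil$ for all $j$.

**Lemma 11.** *Let $X=Z_0\sqcup Z_1\sqcup\dots\sqcup Z_b$. There are functions $\nu_1,\dots,\nu_b:X\to\mathbb R$ with the following property. If $a$ is fair on $Z_0$ and $a_j(\nu_l)=\nu_l(X)/n$ for all $j,l$, then $a$ is fair on every union of consecutive sets in the list $Z_0,\dots,Z_b$.*

*Proof.* The required inequalities define a convex set $R\subset\mathbb R^{b+1}$ of permitted count vectors $(a_j(Z_0),\dots,a_j(Z_b))$. List the points of $Z_0$, then those of $Z_1$, and so on, and deal them cyclically into $n$ hands. Every interval of the list is equipartitioned. So the count vector of each hand lies in $R$, and so does their average
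$$\bar v=(|Z_0|,\dots,|Z_b|)/n.$$

If $n$ divides $|Z_0|$, take $\nu_l=\mathbf 1_{Z_l}$. Then every count vector of $a$ equals $\bar v$.

Otherwise, let $v^-,v^+\in R$ be the average count vectors of the hands with $\lfloor|Z_0|/n\rfloor$ and $\lceil|Z_0|/n\rceil$ points of $Z_0$, respectively. Then $\bar v\in[v^-,v^+]$ and $v_0^+-v_0^-=1$. Put
$$\nu_l=\mathbf 1_{Z_l}-(v_l^+-v_l^-)\mathbf 1_{Z_0}.$$
The equations $a_j(\nu_l)=\nu_l(X)/n$ put each count vector of $a$ on the line through $v^-$ and $v^+$. Fairness on $Z_0$ puts it on the segment $[v^-,v^+]\subseteq R$. ∎

*Proof of Proposition 10.* Discard empty classes $Y_i$. Let $\mathcal L$ consist of $X$, $Y$ and all $X_l$, together with all $Y_i$ in type A. We first construct a system all of whose solutions $a$ satisfy
$$a\text{ is fair on every }S\in\mathcal L,\quad\text{and in type B, }\ \sum_i\min(a_j(Y_i),1)\ge e\ \text{ for all }j.\tag{4}$$

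**Step 1: the system for type A.** Let $e'=\lceil|Y|/n\rceil$ and $\mu_i=\mathbf 1_{Y_i}$. If $|Y|<e'n$, add one more nonnegative function, of total $e'n-|Y|<n$. Take the $\nu_l$ from Lemma 11 for the list $Y,X_1,\dots,X_t$, together with $e-e'$ zero functions.

A solution is fair on each $Y_i$: we have $a_j(Y_i)\le1$, which forces equality for all $j$ when $|Y_i|=n$. It is also fair on $Y$: we have $a_j(Y)=e'$ if no function was added, and $e'-1\le a_j(Y)\le e'$ otherwise. Lemma 11 gives (4).

**Step 2: the system for type B.** Merge pairs of classes $Y_i$ for as long as this preserves $\sum_i\min(|Y_i|,n)\ge en$. Condition (4) for the merged classes implies (4) for the original ones. Call a merged class *large* if it has at least $n$ points, and *small* otherwise. There are at most $e$ large classes, or two of them could be merged. Let their number be $e-e'$, and let $Z_0$ be the union of the small classes.

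Take $\nu_1,\dots,\nu_{d-e'}$ from Lemma 11 for the list consisting of $Z_0$, the large classes, and $X_1,\dots,X_t$. If $e'=0$, then there are no small classes, since one could be merged into a large class. In that case we take no $\mu_i$, and Lemma 11 gives (4).

Suppose $e'\ge1$. Let the small classes be $Y_1,\dots,Y_m$, with sizes $n_i\le n-1$, and write $|Z_0|=e'n+r$. Then $r\ge0$ and $m>e'$. Since no two small classes can be merged,
$$n_i+n_j\ge n+r+1\qquad(i\ne j).\tag{5}$$
In particular $r+2\le n_i<n$.

We claim that there are integers $1\le s_i\le n_i$ with $\sum_is_i=e'n$ such that
$$\sum_iz_i\frac{n_i}{s_i}\le\Big\lceil\frac{|Z_0|}n\Big\rceil\qquad\text{for all }z\in[0,1]^m\text{ with }\sum_iz_i=e'.\tag{6}$$
If $r=0$, take $s_i=n_i$. If $r>0$, the right side of (6) is $e'+1$, and there are two cases.

* Suppose $m=e'+1$. The integers $\lceil e'n_i/m\rceil$ are at most $e'(n_i+1)/m\le e'n/m$, so their sum is at most $e'n$. We can therefore choose integers $s_i$ with $e'n_i/m\le s_i\le n_i$ and sum $e'n$. Then $n_i/s_i\le(e'+1)/e'$, which gives (6).

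* Suppose $m\ge e'+2$. Averaging (5) over all pairs gives $2(e'n+r)\ge m(n+r)$. Hence $e'n-mr\ge(m-e')n-2r>0$. We can therefore choose integers $s_i$ with $r\le s_i\le n_i$ and sum $e'n$. The left side of (6) is then at most $e'+\sum_i(n_i-s_i)/r=e'+1$.

Put $\mu_i=(s_i/n_i)\mathbf 1_{Y_i}$. Given a solution $a$ and an index $j$, let $z_i=a_j(\mu_i)$. Then
$$a_j(Z_0)=\sum_iz_in_i/s_i\ge e'=\lfloor|Z_0|/n\rfloor.$$
Together with (6), this shows that $a$ is fair on $Z_0$. By Lemma 11, it is fair on all members of $\mathcal L$ and on all large classes. In the sum in (4), each large class therefore contributes $1$, and the small classes contribute at least $\sum_iz_i=e'$. This proves (4).

**Step 3: rounding.** Let $a$ be a solution, supported by $f_1,\dots,f_n$. Following [5], we build a network. It has a node for each point, a sink, and a node $(S,j)$ for each $j\in[n]$ and each of the symbols $S=X,Y,X_l,Y_i$.

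Each point $x$ supplies one unit of flow. Whenever $a_{xj}>0$, there is an arc from $x$ to $(S,j)$, where $S$ is the class $X_l$ or $Y_i$ containing $x$. There are also arcs
$$(Y_i,j)\to(Y,j),\qquad(Y,j)\to(X,j),\qquad(X_l,j)\to(X,j),\qquad(X,j)\to\text{sink}.$$
Flows are nonnegative. For $S\in\mathcal L$, the arc leaving $(S,j)$ has lower bound $\lfloor|S|/n\rfloor$ and upper bound $\lceil|S|/n\rceil$. In type B we add nodes $o_j$, arcs $(Y_i,j)\to o_j$ of capacity $1$, and arcs $o_j\to(Y,j)$ with lower bound $e$.

By (4), $a$ defines a feasible flow; in type B, send $\min(a_j(Y_i),1)$ from $(Y_i,j)$ through $o_j$. A feasible network with integer bounds and supplies has an integer feasible flow [12, Chapter 11]. Such a flow gives a partition $P_1,\dots,P_n$ of $X$ that meets all the counting and color requirements of the instance. Moreover, $f_j(x)=\max_lf_l(x)$ for all $x\in P_j$.

**Step 4: separation.** Group the indices into blocks $J$ according to equality of the $f_j$. Write $f_J$ for the common function of a block, and let $P_J=\bigcup_{j\in J}P_j$.

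For $J\ne J'$, the nonzero affine function $g=f_J-f_{J'}$ is nonnegative on $P_J$ and nonpositive on $P_{J'}$. A common point of their convex hulls would thus lie in the hulls of both $P_J\cap\{g=0\}$ and $P_{J'}\cap\{g=0\}$. These are disjoint subsets of $X\cap\{g=0\}$, which is affinely independent by general position. So the sets $P_J$ have pairwise disjoint convex hulls. For a strict solution all blocks are singletons, and (a) follows.

If the system splits, we may choose the solution so that every block has $|J|<n$. Each $P_J$ is an instance with parameters $(t,e,|J|)$. In type A this holds because each $P_j$ has at most one point of each $Y_i$ and at most $e$ points of $Y$. In type B it holds because each $P_j$ meets at least $e$ classes $Y_i$.

For $S\in\mathcal L$, the number $|S\cap P_J|/|J|$ lies between $\lfloor|S|/n\rfloor$ and $\lceil|S|/n\rceil$, and hence so do its floor and ceiling. Thus, if all $P_J$ were solvable, their partitions together would solve $X$. Finally, if $|X|=kn$, then $|P_J|=k|J|$. This proves (b). ∎

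## 6. Proofs of the theorems

*Proof of Theorem 2.* Part 1 follows from Propositions 3 and 10(a).

All instances with $n=1$ are solvable. Fix the type and $t,e$, and suppose that there is an unsolvable instance. Take one with $n$ minimal. By Proposition 10(b), its system does not split.

Proposition 9 then gives $e\ge e'\ge5$, which proves part 2. By (S1), $n$ is not a prime power, and every prime power dividing $n$ is at most $e'\le e$. This proves the first statement of part 3.

For the conjecture, apply the same argument to instances of type B with $t=0$ and $|X|=kn$. Each set $P_J$ in Step 4 is a disjoint union of $|J|$ $d$-colorful sets of size $k$, so it again satisfies the hypothesis of the conjecture. ∎

*Proof of Theorem 1.* Statement (B) follows from $\mathbf B(0,d,n)$. For (A), let $t\le d$ be the number of classes with more than $n$ points. The other classes contain at most $(d-t)n$ points in total, so (A) follows from $\mathbf A(t,d-t,n)$. Since $2,3,4,5$ are prime powers, Theorem 2 covers all cases except $d=5$ with $t=0$.

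Consider (B) for $d=5$, and suppose there is a counterexample. Take one with $n$ minimal. Its system does not split, by Proposition 10(b), so $e'=5$ by Proposition 9. Thus all merged classes in Step 2 are small, and $|X|=5n+r$ with $0\le r<n$. As $n$ divides $|X|$, we get $r=0$ and $s_i=n_i$. By (5) the system is irreducible, and $m\ge6$. Proposition 9 excludes $m\ge7$.

So $X$ consists of $5n$ points in six merged classes, each with at most $n$ points. Kano and Kynčl [8] proved that any $dn$ points in general position in $\mathbb R^d$, colored with $d+1$ colors each used at most $n$ times, have a separated partition into $n$ $d$-colorful sets of size $d$. Such a partition is also $d$-colorful for the original coloring. This contradiction proves (B).

Finally consider (A) for $d=5$, when every class has at most $n$ points. If $|X|\le4n$, use $\mathbf A(1,4,n)$ with $X_1=\emptyset$. Otherwise add $5n-|X|<n$ points of one new color, keeping general position, and apply (B) with $k=5$. Every part consists of five points of distinct colors. Deleting the added points leaves a separated partition that equipartitions $X$ and every color class. ∎

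## References

1. O. Aichholzer, S. Cabello, R. Fabila-Monroy, D. Flores-Peñaloza, T. Hackl, C. Huemer, F. Hurtado, D. R. Wood, Edge-removal and non-crossing configurations in geometric graphs, *Discrete Math. Theor. Comput. Sci.* 12 (2010), 75–86.
2. J. Akiyama, N. Alon, Disjoint simplices and geometric hypergraphs, *Ann. New York Acad. Sci.* 555 (1989), 1–3.
3. P. V. M. Blagojević, B. Matschke, G. M. Ziegler, Optimal bounds for the colored Tverberg problem, *J. Eur. Math. Soc.* 17 (2015), 739–754.
4. P. V. M. Blagojević, N. Palić, P. Soberón, G. M. Ziegler, Cutting a part from many measures, *Forum Math. Sigma* 7 (2019); arXiv:1710.05118.
5. P. V. M. Blagojević, G. Rote, J. K. Steinmeyer, G. M. Ziegler, Convex equipartitions of colored point sets, *Discrete Comput. Geom.* 61 (2019), 355–363.
6. M. Clapp, D. Puppe, Critical point theory with symmetries, *J. Reine Angew. Math.* 418 (1991), 1–29.
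7. A. F. Holmsen, J. Kynčl, C. Valculescu, Near equipartitions of colored point sets, *Comput. Geom.* 65 (2017), 35–42.
8. M. Kano, J. Kynčl, The hamburger theorem, *Comput. Geom.* 68 (2018), 167–173.
9. M. Kano, K. Suzuki, M. Uno, Properly colored geometric matchings and 3-trees without crossings on multicolored points in the plane, *Lecture Notes in Comput. Sci.* 8845 (2014), 96–111.
10. R. Karasev, A. Hubard, B. Aronov, Convex equipartitions: the spicy chicken theorem, *Geom. Dedicata* 170 (2014), 263–279.
11. W. Marzantowicz, D. de Mattos, E. L. dos Santos, Bourgin–Yang versions of the Borsuk–Ulam theorem for $p$-toral groups, arXiv:1302.1494.
12. A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*, Vol. A, Springer, 2003.
13. P. Soberón, Balanced convex partitions of measures in $\mathbb R^d$, *Mathematika* 58 (2012), 71–76.
14. S. T. Vrećica, R. T. Živaljević, Chessboard complexes indomitable, *J. Combin. Theory Ser. A* 118 (2011), 2157–2166; arXiv:0911.3512.
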